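\documentstyle[prd,aps]{revtex}
\begin{document}

\title{Geometric Phase Transitions in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thermodynamic curvature of small Ising ferromagnets changes sign along a curve in the temperature--field plane. This geometric phase transition was found numerically, and has been regarded as a finite size effect. We prove that it occurs on every connected vertex-transitive graph with at least three sites, and that on most of the common lattices in two and three dimensions it survives the thermodynamic limit. The proof rests on a formula, valid at low temperature or in strong field, that expresses the curvature as a constant minus a positive sum over droplets containing a cycle. The phase boundary approaches $h=2\beta$ on the square lattice and $h=\frac12\ln\frac43$ on the simple cubic lattice, whereas hypercubic lattices in four or more dimensions have no transition in this regime. From the known scaling function of the planar model, we also derive that the curvature diverges with both signs at the critical point.
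\end{abstract}

\vskip2pc

A family of probability distributions carries a natural Riemannian metric, the Fisher-Rao metric, which quantifies how well neighbouring members can be told apart \cite{rao}. For Gibbs distributions, the scalar curvature ${\cal R}$ of this metric is widely used as a probe of the microscopic physics. Its magnitude is compared with the correlation volume, and its sign is taken to distinguish attractive from repulsive interactions \cite{ruppeiner}. For Ising ferromagnets in a field, infinite volume calculations have mostly been confined to solvable cases such as the chain \cite{jm} and the Bethe lattice \cite{dolan}. These suggested that ${\cal R}$ is positive in the thermodynamic limit \cite{jjm}. Both signs are known to occur in other settings, including a solvable kagome model with a critical line \cite{mirza} and the zero field square lattice model parametrised by two couplings \cite{egj}.

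Brody and Ritz \cite{br} observed that finite ferromagnets have a phase of negative curvature as well as a positive one. Their evidence came from numerical evaluation for short chains, and from simulations of $8\times8$ and $16\times16$ lattices. For the chain the negative phase disappears as the number $N$ of spins grows, and the size at which the sign changes was later proposed as a marker of the thermodynamic regime \cite{br2}. Recently, Ebadi {\it et al.} \cite{ebadi} solved the case $N=3$. In this paper we first prove that the transition exists for all $N\geq3$. We then obtain our main result, a formula with controlled error for the curvature of infinite lattices, which decides where the negative phase persists and locates its boundary. Lastly, we treat the critical point of the square lattice. This last part assumes the standard scaling form of the free energy; the other results are unconditional.

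Let us begin by fixing the geometry. For spins $\sigma_i=\pm1$ on a connected graph with $N$ sites, the Hamiltonian is defined by
\begin{equation}
-\beta{\cal H}=\beta\sum_{\langle ij\rangle}\sigma_i\sigma_j+hM,\qquad M=\sum_i\sigma_i ,
\end{equation}
with $\beta,h\geq0$. We write $f_N=N^{-1}\ln Z$, and $f$ for its thermodynamic limit. In any coordinates $\theta^1,\theta^2$ affine in $(\beta,h)$, the metric per spin is $f_{ij}=\partial_i\partial_jf$, and
\begin{equation}
{\cal R}=-\frac{D}{2G^2},\qquad G=f_{11}f_{22}-f_{12}^2,\qquad
D=\left|\begin{array}{ccc}
f_{11}&f_{12}&f_{22}\\ f_{111}&f_{112}&f_{122}\\ f_{112}&f_{122}&f_{222}
\end{array}\right| .
\label{eq:R}
\end{equation}
The curvature ${\cal R}_N$ is obtained likewise from $f_N$. As in \cite{br}, a sphere has positive curvature. Affine terms in $f$ have no effect and will be dropped, and multiplying $f$ by a positive constant divides ${\cal R}$ by that constant.

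We first consider a finite graph. Let $\kappa\geq1$ be the smallest number of unsatisfied bonds in a nonuniform configuration, and let $P(h)=\sum e^{hM}$, summed over the configurations attaining it. With $s=-2\kappa\beta$ we have
\begin{equation}
\ln Z=u(h)+e^sq(h)+\cdots,\qquad u=\ln\cosh Nh,\qquad q=\frac{P}{2\cosh Nh},
\end{equation}
where for large $\beta$ the omitted terms form a convergent series in higher powers of $e^{-2\beta}$. Apply (\ref{eq:R}) to $\ln Z$ in the coordinates $(s,h)$. On dividing the first two columns of $D$ by $e^s$, we find $e^{-2s}D\to u''(qq''-q'^2)$ and $e^{-s}G\to qu''$ as $\beta\to\infty$. The curvature therefore tends to $-(\ln q)''/2u''$, a formula due to Ebadi {\it et al.} \cite{ebadi}. Per spin, it reads
\begin{equation}
\lim_{\beta\to\infty}{\cal R}_N=\frac N2\left[1-\frac{PP''-P'^2}{N^2}\left(\frac{\cosh Nh}{P}\right)^2\right].
\label{eq:finite}
\end{equation}

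Suppose that at least one configuration counted by $P$ has $M\neq0$. Spin reversal symmetry gives $P=\sum\cosh hM$ and
\begin{equation}
PP''-P'^2=\frac12\sum(M-M')^2\cosh h(M+M'),
\end{equation}
where the sum is over pairs of these configurations. This is positive and nondecreasing in $h\geq0$. Since $|M|\leq N-2$, the ratio $\cosh Nh/P$ increases strictly to infinity, and the bracket in (\ref{eq:finite}) is at least $1-(N-2)^2/N^2$ at $h=0$. Hence {\it the limit (\ref{eq:finite}) decreases strictly from a positive value to $-\infty$, and has exactly one zero $h_N>0$}. In particular, both geometric phases are present at all sufficiently low temperatures.

On a connected vertex-transitive graph, $\kappa$ equals the coordination number \cite{mader}. A single reversed spin is then counted by $P$, so the conclusion holds whenever $N\geq3$. This covers all periodic chains and all periodic square and cubic lattices. On the $L\times L$ torus with $L\geq3$, each nonuniform row or column has at least two unsatisfied bonds. A minimal configuration thus has exactly one of each, and differs from a uniform one at a single site. It follows that $(N-2)\cosh Nh_N=N\cosh(N-2)h_N$, so that $Nh_N$ tends to the positive root of $t\tanh t=1$.

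The argument just given depends on the two uniform states, and says nothing about the limit $N\to\infty$ at fixed temperature. To study this limit, consider a connected periodic lattice in two or more dimensions, with coordination number $z\geq3$. Let $\lambda$ be the mean number of triangles containing a bond. By a {\it droplet} we mean a nonempty finite connected set $S$ of sites. If it has $n$ sites and $l$ internal bonds, then it has $b=zn-2l$ boundary bonds, and reversing its spins in the plus state produces the weight
\begin{equation}
w(S)=x^ny^b,\qquad x=e^{-2h},\qquad y=e^{-2\beta}.
\end{equation}
A droplet is either a tree, with $l=n-1$ and $b=(z-2)n+2$, or it is {\it cyclic}, with $l\geq n$. We assume that every cyclic droplet has $b>2z-2$, and that up to translation there are finitely many droplets for each $b$. Both conditions are verified below for the lattices of interest. Define the finite sum of positive terms
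\begin{equation}
\Lambda=\frac1z\sum_{S\ {\rm cyclic},\ b\leq3z-2}l\,(2l-n)(l-n+1)\,x^{n-3}y^{b-3z+2}.
\label{eq:Lambda}
\end{equation}
Here and below, sums over the infinite lattice are taken per site. Set $\delta=xy$ for odd $z$, and $\delta=xy^2$ for even $z$.

Our main result is the following. {\it For each $h_0>0$ there are constants $K$ and $C$ such that, in the region $\Omega$ given by $\beta\geq0$, $h\geq h_0$ and $\beta+h\geq K$, the limiting metric is positive definite and}
\begin{equation}
{\cal R}=z-\frac\lambda2-\Lambda+E,\qquad |E|+|\partial_\beta E|+|\partial_hE|\leq C\delta\,(1+\Lambda).
\label{eq:main}
\end{equation}
{\it On tori whose sides all tend to infinity, ${\cal R}_N\to{\cal R}$ locally uniformly in $\Omega$. For hypercubic lattices, (\ref{eq:main}) holds with the same constants for all $h>0$ with $\beta+h\geq K$.} In the hypercubic case, therefore, only a bounded triangle of the parameter space is left out.

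For the proof we use the high field expansion \cite{seg}. A configuration is a collection of droplets of minus spins, no two of which {\it touch}, that is, overlap or are joined by a bond. A {\it cluster} $\Gamma$ is a finite collection of droplets, repetitions allowed, that is connected under touching. Its weight $w(\Gamma)$ is the product of the droplet weights, and its $n$ and $l$ are the sums of theirs. Then
\begin{equation}
f=\sum_\Gamma c_\Gamma\,w(\Gamma),
\label{eq:cluster}
\end{equation}
where the numerical coefficient $c_\Gamma$ is $1$ for one droplet and $-1$ for two distinct touching droplets. By the Koteck\'y-Preiss criterion \cite{kp}, the sum of the absolute values in (\ref{eq:cluster}) is at most $a$, provided that for every site $i$
\begin{equation}
\sum_{S\ni i}w(S)\,e^{an}\leq\frac a{z+1}.
\label{eq:kp}
\end{equation}

To verify this, note that in site percolation with density $p$, a droplet $S\ni i$ is the occupied component of $i$ with probability at least $p^n(1-p)^b$. Thus $\sum_{S\ni i}p^n(1-p)^b\leq1$. Taking $a=h_0/2$ and $p=e^{-h_0/2}$, and using $b\geq1$, we obtain (\ref{eq:kp}) at $x_1=e^{-h_0}$ and some small $y_1>0$. Taking $a=1$ and $p=\frac12$, and using $b\leq zn$, we obtain it at $y_2=2$ and some small $x_2>0$. For large $K$, the region $\Omega$ is covered by the two boxes
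\begin{equation}
\{x\leq e^{-2h_0},\ y\leq y_1/2\},\qquad\{x\leq x_2/2,\ y\leq1\},
\end{equation}
which lie strictly inside the domain of absolute convergence. We may therefore differentiate and multiply the series term by term. Moreover, a subseries whose terms are all divisible by a monomial $X=x^jy^k$ is $O(X)$ in $\Omega$, as are its derivatives in $\beta$ and $h$.

The same bounds hold uniformly on large tori. The only droplet there with $b=0$ is the whole torus, whose contribution to (\ref{eq:kp}) tends to zero. The coefficient of $x^n$ in $f_N$ equals that in $f$ once all sides are large compared with $n$. Hence $f_N\to f$ with all derivatives, and ${\cal R}_N\to{\cal R}$ wherever $G>0$.

We now substitute (\ref{eq:cluster}) in (\ref{eq:R}). In the coordinates $\theta^1=-2h-2z\beta$ and $\theta^2=4\beta$, we have $w(\Gamma)=\exp(n\theta^1+l\theta^2)$. For clusters $\Gamma_1,\Gamma_2,\Gamma_3$, write $W_i=c_{\Gamma_i}w(\Gamma_i)$ and $[ij]=n_il_j-n_jl_i$. By linearity in the rows, $D$ is the sum of $W_1W_2W_3\,n_2l_3$ times the determinant with rows $(n_i^2,n_il_i,l_i^2)$. The latter is the Vandermonde determinant $[12][13][23]$. Averaging over permutations of the labels, and treating $G$ similarly, we find
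\begin{equation}
G=\frac12\sum[12]^2\,W_1W_2,\qquad
D=\frac16\sum[12][13][23]\,\Delta\,W_1W_2W_3 .
\label{eq:GD}
\end{equation}
Here $\Delta=[12]+[23]-[13]$ is the determinant with rows $(1,n_i,l_i)$, which vanishes when the three points $(n_i,l_i)$ are collinear. All trees lie on the line $n-l=1$, so triples of trees drop out. This cancellation is the reason why cycles control the curvature.

Let $A=xy^z$ and $B=x^2y^{2z-2}$ be the weights of a monomer and a dimer. Every droplet with $n\geq3$ has $b>2z-2$, and $b$ is even when $z$ is even. Consequently:

(a) The weight of any cluster is divisible by $A$, and by $\delta A$ unless the cluster is a single monomer.

(b) If $l>0$, the weight is divisible by $B$, and by $\delta B$ unless the cluster is a single dimer.

(c) If $l>0$ and the cluster has at least two droplets, the weight is divisible by $AB$, and by $\delta AB$ unless the cluster consists of one monomer and one dimer.

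(d) A cyclic droplet with $b>3z-2$ has weight divisible by $\delta AB$. Indeed $n\geq4$, because a triangle has $b=3z-6$.

If $[ij]\neq0$, then one of $\Gamma_i,\Gamma_j$ has $l>0$. By (a) and (b), $W_iW_j$ is then divisible by $AB$, and by $\delta AB$ unless the two clusters are a monomer and a dimer. As there are $z/2$ dimers per site,
\begin{equation}
G=\frac z2AB\,[1+O(\delta)].
\label{eq:G}
\end{equation}
Also $f_{11}=A[1+O(\delta)]$, and $\delta\leq e^{-2K}$, so the metric is positive definite for large $K$.

In a nonzero term of $D$, the vectors $(n_i,l_i)$ are pairwise nonparallel, and some cluster, say $\Gamma_3$, has $n_3-l_3\neq1$. If $l_3=0$, then $\Gamma_3$ consists of at least two monomers. The other two clusters then have $l>0$ and are not both dimers, so the term is divisible by $\delta A^2B^2$. If $l_3>0$, then $\Gamma_3$ either falls under (c) or is a single cyclic droplet, while the preceding paragraph applies to $W_1W_2$. By (c) and (d), the terms therefore sum to $O(\delta A^2B^2(1+\Lambda))$, apart from those formed by a monomer, a dimer, and a third cluster that is either a touching monomer--dimer pair or a droplet occurring in (\ref{eq:Lambda}).

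For the vectors $(1,0)$, $(2,1)$ and $(n,l)$ we have
\begin{equation}
[12][13][23]\,\Delta=l\,(2l-n)(l-n+1).
\end{equation}
For a monomer--dimer pair, $(n,l)=(3,1)$ and this factor equals $1$. A dimer touches $2z-\lambda$ monomers on average, and each such pair has $c_\Gamma=-1$. Each unordered triple appears six times in (\ref{eq:GD}), so
\begin{equation}
D=\frac z2A^2B^2\left[-\frac z2(2z-\lambda)+z\Lambda+O(\delta(1+\Lambda))\right].
\label{eq:D}
\end{equation}
The errors in (\ref{eq:G}) and (\ref{eq:D}) obey the same bounds after differentiation, and the derivatives of $\Lambda$ are $O(\Lambda)$. Substitution in (\ref{eq:R}) gives (\ref{eq:main}).

It remains to treat $0<h\leq1$ on a hypercubic lattice, where the preceding convergence bounds are not uniform. Here we use the standard representation of the plus phase as a gas of disjoint Peierls contours $\gamma$ \cite{fv}, with weights
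\begin{equation}
\zeta(\gamma)=y^{|\gamma|}\,Z_\gamma(-h)/Z_\gamma(h).
\end{equation}
In this expression $Z_\gamma$ is the partition function of the region that $\gamma$ reverses, with the spins next to $\gamma$ fixed to $+1$. By Griffiths' first inequality, the odd moments of the magnetisation of this region are nonnegative at zero field. Hence $Z_\gamma(-h)\leq Z_\gamma(h)$. The derivatives of $\ln Z_\gamma(\pm h)$ are cumulants of variables bounded by a constant times the enclosed volume, which is $O(|\gamma|^2)$. Thus $\zeta(\gamma)$ and its derivatives up to fourth order are bounded by $(C'y)^{|\gamma|}$, uniformly in $h$.

The number of contours through a given face grows at most exponentially with $|\gamma|$, so for small $y$ the contour cluster expansion converges with these majorants. Clusters of total size greater than $6z$ then contribute $O(y^{6z+1})$, together with four derivatives. The finitely many others are rational in $x$ and $y$, with denominators equal to $1$ at $y=0$. Expanding them gives
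\begin{equation}
f=\sum_{k\leq6z}F_k(x)\,y^k+O(y^{6z+1}),
\end{equation}
uniformly with four derivatives, where the $F_k$ are polynomials. By uniqueness of the expansion at each fixed $x<1$, they agree with the coefficients in (\ref{eq:cluster}). Hence the terms of $G$ and $D$ up to order $y^{6z}$ are the ones already analysed. Since now $x\geq e^{-2}$, the remainder is $O(\delta A^2B^2)$, and (\ref{eq:G}) and (\ref{eq:D}) continue to hold. This completes the proof.

Formula (\ref{eq:main}) reduces the sign of the curvature to an isoperimetric question. Let $b_*$ be the smallest boundary of a cyclic droplet, and let $\beta\to\infty$ at fixed $h>0$. Then ${\cal R}\to-\infty$ if $b_*<3z-2$, and ${\cal R}\to z$ if $b_*>3z-2$. In the marginal case $b_*=3z-2$, the limit is a nonconstant polynomial in $x$.

The formula also controls the phase boundary. If there are no triangles, every term of $\Lambda$ contains $x$, so $\partial_h\Lambda\leq-2\Lambda$. At a zero of ${\cal R}$ we have $\Lambda=z+O(\delta)$, and therefore $\partial_h{\cal R}\geq2z-O(\delta)>0$, after enlarging $K$ if necessary. Also ${\cal R}\to z$ as $h\to\infty$. An isotherm in $\Omega$ that meets the negative phase thus leaves it exactly once, and by the implicit function theorem the boundary is an analytic curve.

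Let us apply this to particular lattices. The nearest neighbour bonds of the triangular, hypercubic, body-centred cubic (bcc) and face-centred cubic (fcc) lattices form $z/2$ families of parallel lines. Suppose a droplet meets $\nu_i$ lines of the $i$th family. Each of these carries at least two boundary bonds, so $b\geq2\sum\nu_i$. A cyclic droplet has every $\nu_i\geq2$, and so $b\geq2z$. Furthermore, $n\leq\nu_1\nu_2\leq b^2$ for any droplet. Both of our assumptions therefore hold. On the honeycomb lattice we use the three families of zigzag lines. Each bond lies on two of them, which gives $b\geq\sum\nu_i$ and $n\leq2\nu_1\nu_2$, with the same conclusions.

On the $d$-dimensional hypercubic lattice, the Loomis-Whitney inequality $n^{d-1}\leq\prod\nu_i$ \cite{lw} yields $b\geq2d\,n^t$, where $t=1-1/d$. Because $5^t\geq et\ln5>4t$, every droplet with $n\geq5$ has $b>8d-8$. The only smaller cyclic droplets are the plaquettes, which have $n=l=4$ and $b=8d-8$, and number $d(d-1)/2$ per site. We compare $8d-8$ with $3z-2=6d-2$. For $d=2$, the other droplets in (\ref{eq:Lambda}) have $n\geq5$ and $b=10$, so $\Lambda=4x/y^2+O(x^2)$. For $d=3$, only plaquettes occur and $\Lambda=8x$. For $d\geq4$ the sum is empty. Thus, for all $h>0$ with $\beta+h\geq K$,
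\begin{equation}
{\cal R}=\left\{\begin{array}{ll}
4-4e^{4\beta-2h}+O(e^{-4h}+e^{-4\beta-2h}),\quad&d=2,\\
6-8e^{-2h}+O(e^{-4\beta-2h}),&d=3,\\
2d+O(e^{-4\beta-2h}),&d\geq4 .
\end{array}\right.
\label{eq:cubic}
\end{equation}
The geometric transition therefore persists in two and three dimensions, and three is the marginal dimension. At a point of the negative phase in $\Omega$, every sufficiently large torus has ${\cal R}_N<0$. There is no size beyond which the curvature turns positive, in contrast to the chain.

On the honeycomb lattice there is one hexagon for every two sites, and all other cyclic droplets have $n\geq7$ and $b\geq6$. Hence $\Lambda=6x^3y^{-1}[1+O(x)]$. On the bcc lattice, a cyclic droplet either has all four $\nu_i\geq3$, or lies on two parallel lines forming a ladder. In the second case it contains a rhombus, for which the $\nu_i$ are $2,2,4,4$. Either way $b\geq24>3z-2$, so $\Lambda=0$.

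Triangles, when present, number $z\lambda/6$ per site and contribute $\frac32\lambda e^{8\beta}$ to $\Lambda$. For bounded $\beta$ and large $h$ we obtain
\begin{equation}
{\cal R}=z-\frac\lambda2\left(1+3e^{8\beta}\right)+O(e^{-2h}),
\label{eq:strong}
\end{equation}
and this estimate may be differentiated in $\beta$. Since $\Lambda\geq\frac32\lambda e^{8\beta}$, the zeros of ${\cal R}$ in $\Omega$ have bounded $\beta$. On the triangular lattice ($\lambda=2$) and the fcc lattice ($\lambda=4$), they thus form a single curve, along which $e^{8\beta}\to\frac53$. These results are collected in Table~I. As a check, the leading term of (\ref{eq:strong}) also reproduces two exact strong field limits with $z=2$, namely $2$ for the chain \cite{jm} and $\frac32(1-e^{8\beta})$ for the metric per spin of a single triangle \cite{ebadi}.

\begin{table}
\begin{tabular}{||l|c|c|l||}
lattice&$z$&leading terms of ${\cal R}$&phase boundary in $\Omega$\\ \hline
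honeycomb&3&$3-6e^{2\beta-6h}$&$h=\frac13\beta+\frac16\ln2+O(e^{-2\beta/3})$\\
square&4&$4-4e^{4\beta-2h}$&$h=2\beta+O(e^{-8\beta})$\\
triangular&6&$5-3e^{8\beta}$&$\beta=\frac18\ln\frac53+O(e^{-2h})$\\
simple cubic&6&$6-8e^{-2h}$&$h=\frac12\ln\frac43+O(e^{-4\beta})$\\
fcc&12&$10-6e^{8\beta}$&$\beta=\frac18\ln\frac53+O(e^{-2h})$\\
bcc&8&$8$&none\\
hypercubic, $d\geq4$&$2d$&$2d$&none
\end{tabular}
\caption{Geometric phase boundaries in the thermodynamic limit, obtained by setting (\ref{eq:main}) to zero. The third column retains only the shortest cycles in $\Lambda$. The negative phase lies at smaller $h$ or, for the triangular and fcc lattices, at larger $\beta$.}
\end{table}

We next ask whether the negative phase is also present at the critical point of the square lattice, which lies outside $\Omega$. For this purpose we assume the scaling form of the free energy, and that it may be differentiated three times. This form is supported by field theory \cite{fz} and by precise lattice calculations \cite{mbbd}, but we do not claim a mathematical proof of it. It states that, up to analytic and less singular terms, $f=\phi(m,H)$, where the analytic scaling fields satisfy $m\simeq4(\beta-\beta_c)$ and $H\simeq C_hh$, and
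\begin{equation}
\phi(m,H)=-\frac{m^2}{8\pi}\ln m^2-H^{16/15}\,\Phi(m/H^{8/15}).
\label{eq:scaling}
\end{equation}
Near the high temperature axis, the coexistence line and the critical isotherm, respectively, one has \cite{fz,mbbd}
\begin{eqnarray}
\phi&=&-\frac{m^2}{8\pi}\ln m^2-g_+|m|^{-7/4}H^2+O(H^4),\nonumber\\
\phi&=&-\frac{m^2}{8\pi}\ln m^2-g_1m^{1/8}H-g_2m^{-7/4}H^2-g_3m^{-29/8}H^3+O(H^4),\label{eq:exp}\\
\phi&=&-\Phi_0H^{16/15}-\Phi_1mH^{8/15}-m^2\left(\frac2{15\pi}\ln H+\Phi_2\right)+O(m^3).\nonumber
\end{eqnarray}
Here $g_+<0$, and the values tabulated in \cite{mbbd} are $g_1=-1.3578383$, $g_2=-0.0489533$, $g_3=0.0388639$, $\Phi_0=-1.1977334$ and $\Phi_1=-0.3188101$. The last two are known exactly \cite{fateev,mbbd}.

Put $4(\beta-\beta_c)=\epsilon\mu$, $C_hh=\epsilon^{15/8}\eta$ and $\ell=\ln(1/\epsilon)$. As $\epsilon\to0$, equation (\ref{eq:scaling}) gives, up to affine terms,
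\begin{equation}
\epsilon^{-2}f=\phi(\mu,\eta)+\left(\frac\ell{4\pi}+{\rm const}\right)\mu^2+o(1).
\end{equation}
For this potential the only large entry in (\ref{eq:R}) is the $\mu\mu$ derivative, which equals $\ell/2\pi+O(1)$. Expanding $D$ and $G$ in this entry, we obtain
\begin{equation}
{\cal R}=-\frac{\pi\,[Q+o(1)]}{\epsilon^2\ln(1/\epsilon)},\qquad
Q(\mu,\eta)=\frac{\phi_{\mu\mu\eta}\phi_{\eta\eta\eta}-\phi_{\mu\eta\eta}^2}{\phi_{\eta\eta}^2}.
\end{equation}
The sign is thus fixed by the Hessian determinant of the scaled magnetisation $\phi_\eta$.

At $(\mu,\eta)=(\pm1,0)$, equation (\ref{eq:exp}) gives $(\phi_{\mu\eta\eta}/\phi_{\eta\eta})^2=49/16$. At $(-1,0)$ the derivatives odd in $\eta$ vanish, while at $(1,0)$ we have $\phi_{\mu\mu\eta}=7g_1/64$, $\phi_{\eta\eta\eta}=-6g_3$ and $\phi_{\eta\eta}=-2g_2$. At $(0,1)$ we have $\phi_{\mu\mu\eta}=-4/(15\pi)$, $\phi_{\eta\eta\eta}=224\Phi_0/3375$, $\phi_{\mu\eta\eta}=56\Phi_1/225$ and $\phi_{\eta\eta}=-16\Phi_0/225$. Therefore
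\begin{eqnarray}
Q(-1,0)&=&-\frac{49}{16},\nonumber\\
Q(1,0)&=&\frac7{64}\left(-\frac{3g_1g_3}{2g_2^2}-28\right)\approx\frac7{64}\,(33.03-28)\approx0.550,\\
Q(0,1)&=&\frac7{4\Phi_0^2}\left(\frac{2|\Phi_0|}\pi-7\Phi_1^2\right)\approx0.062 .\nonumber
\end{eqnarray}
The first value gives the positive divergence above $T_c$ that is expected from earlier scaling analyses \cite{ruppeiner,dolan}. The other two show that ${\cal R}\to-\infty$ along the coexistence line and along the critical isotherm. By continuity, ${\cal R}$ vanishes on every sufficiently small scaling arc joining the critical isotherm to the high temperature axis. The geometric phase boundary therefore reaches the critical point from the side $T>T_c$. Since $\phi$ is universal, the same holds for the other planar ferromagnets in this class.

These results bear on the physical interpretation of the curvature. In the present convention, negative curvature is usually associated with repulsion, and large $|{\cal R}|$ with long range correlations \cite{ruppeiner}. On the square lattice at fixed $h>0$ and low temperature, the reversed spins form an arbitrarily dilute lattice gas, with attraction between neighbours and exponentially decaying correlations. Nevertheless, (\ref{eq:cubic}) shows that ${\cal R}\to-\infty$. What the curvature measures here is the ratio $w(S)/AB$, the abundance of the cheapest cyclic droplets relative to the product of the monomer and dimer abundances. This gives a precise lattice counterpart to Ruppeiner's proposal that an anomalous sign in real vapours signals compact clusters \cite{vapour}. The limit (\ref{eq:strong}) is likewise the analogue of the low density limit studied for fluids \cite{bph}.

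To summarise, we have proved that the geometric phase transition of \cite{br} occurs for periodic Ising systems of every size $N\geq3$. It persists in infinite volume on the honeycomb, square, triangular, simple cubic and fcc lattices, with the boundaries given in Table~I. Its presence at low temperature is governed by the comparison of $b_*$ with $3z-2$, which excludes it in $\Omega$ for the bcc lattice and for hypercubic lattices with $d\geq4$.

The global form of the phase diagram remains open. For the square lattice it is natural to expect that the boundary leaving the critical point joins the branch $h\simeq2\beta$, so that the entire coexistence line borders the negative phase. Establishing this would require control of the third derivatives of $f$ at intermediate temperatures, where neither expansion used here applies.

\end{document}
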